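\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DPre}{\mathsf{DPre}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Rot}{\mathsf{Rot}}
\newcommand{\Ratio}{\mathsf{Ratio}}
\newcommand{\zrel}{z_{\mathrm{rel}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\delim}{\mathtt{\$}}
\DeclareMathOperator{\polylog}{polylog}

\title{Short Proofs of the Sensitivity and Size Relationships\\ of the Lempel--Ziv Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shibata and Fujie recently proved that deleting a prefix, rotating, or reversing a string of length $n$ can enlarge its Lempel--Ziv (LZ) factorization by a factor of $\Theta(\log n)$.
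They obtained the same worst-case gap between the LZ factorization and each of relative LZ, collage systems, and the lex-parse.
They also bounded the cost of restricting the height of an LZ-like encoding to $h$, tightly for $h \geq \lg n$.

We give simpler proofs of all these results.
We cut each of their bit-reversal blocks down to a prefix and list the prefixes by length.
The prefix of length $p$ then needs a phrase for every $1$-bit of $p$, both in the LZ factorization and in the lex-parse, and this one count gives all six logarithmic lower bounds.
For bounded height, the lower bound follows because certain multisets of depths are distinct, and the upper bound follows by choosing random cells near the phrase boundaries.
\end{abstract}

\section{Introduction}

The \emph{Lempel--Ziv (LZ) factorization}~\cite{ZL77} describes a string by single characters and copies of earlier substrings.
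Its number of phrases, $z$, is a standard measure of repetitiveness.
Shibata and Fujie~\cite{SF26} answered three questions about this measure.

The first concerns \emph{sensitivity}~\cite{AFI23}: by what factor can $z$ grow under prefix deletion, cyclic rotation, or reversal?
The second concerns \emph{size relationships}: can relative LZ~\cite{KPZ10} or a collage system~\cite{KMSTSA03} be much smaller than the LZ factorization, and can the lex-parse~\cite{NOP21} be much larger?
The third concerns \emph{balancing}: how many phrases are needed if every character must be recoverable by following at most $h$ references~\cite{BFHMP24,LMN24}?
This paper reaches their answers by shorter arguments.

\paragraph*{Our Contributions}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\hline
Quantity & Lower bound & Numerator & Denominator & Reference \\
\hline
$\DPre_z(n)$ & $\Omega(\log n)$ & $z(T)$ & $z(ST)$ & Theorem~\ref{thm:sensitivity} \\
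$\Rot_z(n)$ & $\Omega(\log n)$ & $z(TS)$ & $z(ST)$ & Theorem~\ref{thm:sensitivity} \\
$\Rev_z(n)$ & $\Omega(\log n)$ & $z(TS)$ & $z(S^RT^R)$ & Theorem~\ref{thm:sensitivity} \\
$\Ratio_{z,\zrel}(n)$ & $\Omega(\log n)$ & $z(TS)$ & $\zrel(TS)$ & Theorem~\ref{thm:sensitivity} \\
$\Ratio_{z,c}(n)$ & $\Omega(\log n)$ & $z(TS)$ & $c(TS)$ & Theorem~\ref{thm:sensitivity} \\
$\Ratio_{v,z}(n)$ & $\Omega(\log n)$ & $v(ST)$ & $z(ST)$ & Theorem~\ref{thm:lex} \\
$\Ratio_{\hat z_h,z}(n)$ & $\Omega(Q(\lfloor\sqrt n\rfloor,h+1))$ & $\hat z_h(ST)$ & $z(ST)$ & Theorem~\ref{thm:height} \\
\hline
\end{tabular}
\caption{The lower bounds of~\cite{SF26}, obtained here from one pair of strings with $|ST|=n$.
We write $Q(r,H)$ for the least integer $q\geq 0$ with $\binom{H+q}{H}\geq r$.}
\label{tab:bounds}
\end{table}

We prove the bounds in Table~\ref{tab:bounds} for every $n\geq 64$, together with all the matching upper bounds of~\cite{SF26}.
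The theorems are due to Shibata and Fujie.
Our contribution lies in the following three arguments.
\begin{enumerate}
\item \textbf{One count for all the logarithmic separations.}
We exhibit $\Theta(\sqrt n\log n)$ disjoint occurrences, each of which comes first both in text order and in lexicographic order (Lemma~\ref{lem:witness}).
This replaces two separate analyses in~\cite{SF26}: one of a second ordering of the blocks, for $z$, and a weighted count of copy distances, for the lex-parse.

\item \textbf{A direct lower bound for bounded height.}
The proof in~\cite{SF26} derives a recurrence for optimal trees by an exchange argument and then applies a formula of Griewank and Walther~\cite{GW00}.
We observe instead that the multisets of depths of the edges over different cuts are distinct, and we count multisets (Lemma~\ref{lem:tree}).

\item \textbf{A random construction for the matching upper bound.}
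The proof in~\cite{SF26} combines a block tree, a calculus of partial encodings, and a greedy marking procedure with a disjointness analysis.
We divide the string into zones, choose one random cell in each zone, and let every copy phrase refer to its leftmost occurrence (Section~\ref{sec:upper}).
Unlike the original construction, ours is probabilistic.
\end{enumerate}
Apart from textbook facts, the only result used without proof is the earlier bound $z,v\in O(\delta\log n)$, where $v$ is the size of the lex-parse and $\delta$ is the substring complexity.
It is needed only for the general $O(\log n)$ upper bounds, as in~\cite{SF26}.

\subsection*{Related Works}

The closest work is~\cite{SF26}, and we keep several of its ideas.
These are the bit-reversal blocks with position-specific letters, the block-distance inequality (reproved in Theorem~\ref{thm:height_lower}), and the summation over one tree per column.
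The delimiter that ends each of our prefixes plays the role of the smallest letter in their lex-parse argument.
Passing from prefix deletion to reversal by concatenation also appears in their last appendix.

Two later papers apply the same blocks to other measures, in the two-state form used here.
Bille et al.~\cite{BGJLTZ26} separate LZ from LZ-End and grammars, and Fujie~\cite{F26} separates LZ from LZRR.
Bille et al.\ count the alternations between sibling dyadic intervals under bit reversal, an idea that goes back to Wilber~\cite{W89}.
Lemma~\ref{lem:witness} rests on the same alternation and yields the same total, although they charge phrases through the source restriction of LZ-End, which is unavailable here.
We know of no proof of the theorems of~\cite{SF26} other than the original one.

The trade-off between depth and total length for trees on a line is known from~\cite{GW00} and from Dinitz, Elkin, and Solomon~\cite{DES10}, who also work with the number of edges over a cut.
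Our proof of Lemma~\ref{lem:tree} is an instance of the multiset ordering of Dershowitz and Manna~\cite{DM79}.
Copying from leftmost occurrences in order to approach phrase boundaries is the principle behind block trees~\cite{BCGGKNOPT21} and string attractors~\cite{KP18}.
Random shortcuts have been used for LZ78 by Dutta et al.~\cite{DLRR13} and for LZ-End by Kempa and Saha~\cite{KS22}.
Grouping several scales into one level, and splitting off the first period of a self-overlapping phrase, are also steps in~\cite{SF26}.

\section{Preliminaries}

\subsection{Basic Notation}

Let $\Z_n=\{0,\dots,n-1\}$, let $[a,b]$ denote an interval of integers, and let $\lg=\log_2$.
Positions in a string $X$ start at $0$.
We write $X[a..b]$ for a substring, $X[a..]$ for a suffix, and $X^R$ for the reversal.
As in~\cite{SF26}, the alphabet is ordered and its size is not restricted.

\subsection{Lempel--Ziv Factorization}

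An \emph{LZ-like encoding} $\calE$ of $X$ divides $X$ into $|\calE|$ phrases.
A \emph{literal phrase} is a single character.
A \emph{copy phrase} $X[b..b+\ell-1]$ has a \emph{source} $s<b$ with $X[s..s+\ell-1]=X[b..b+\ell-1]$.
The minimum number of phrases is $z(X)$, and the greedy LZ factorization attains it.
Truncating an encoding shows that $z(X)\leq z(XY)$.

The \emph{transition} from a position $x$ of this copy phrase leads to
\[
s+\bigl((x-b)\bmod(b-s)\bigr),
\]
which lies in the source occurrence and to the left of $b$.
The \emph{depth} of $x$ is the number of transitions needed to reach a literal phrase, and the \emph{height} of $\calE$ is the largest depth.
Let $\hat z_h(X)$ be the minimum size of an encoding of height at most $h$.

\subsection{Other Measures and Sensitivities}

Let $z(X\mid Y)$ be the least number of pieces into which $X$ can be cut so that each piece is a character or a substring of $Y$.
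The greedy \emph{relative LZ factorization} attains this number.
Put $\zrel(X)=\min_Y\{z(Y)+z(X\mid Y)\}$.

A \emph{collage system} is a sequence of rules, each defining a string as a character, or as a concatenation of two earlier strings, a power of one, or a substring of one.
Let $c(X)$ be the least number of rules in a system whose last string is $X$.

The \emph{lex-parse} of $X$ is built from left to right.
Its phrase at position $b$ is the longest prefix that $X[b..]$ shares with a lexicographically smaller suffix, or $X[b]$ if there is no such nonempty prefix.
Its size is $v(X)$.

For two measures $f,g$, let $\Ratio_{f,g}(n)=\max_{|X|=n}f(X)/g(X)$.
The sensitivities to prefix deletion, rotation, and reversal are
\[
\DPre_z(n)=\max_{|XY|=n}\frac{z(Y)}{z(XY)},\qquad
\Rot_z(n)=\max_{|XY|=n}\frac{z(YX)}{z(XY)},\qquad
\Rev_z(n)=\max_{|X|=n}\frac{z(X^R)}{z(X)}.
\]

\subsection{First Occurrences and General Upper Bounds}

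An occurrence of $U$ at position $a$ of $X$ is \emph{lexicographically first} if $X[a..]$ is the smallest suffix that begins with $U$.
The following observation is standard.

\begin{lemma}\label{lem:first}
A leftmost occurrence of a nonempty string contains the start of a phrase of the LZ factorization.
A lexicographically first occurrence contains the start of a phrase of the lex-parse.
\end{lemma}
\begin{proof}
An occurrence containing no phrase start lies inside a phrase of length at least two.
That phrase is a prefix of an earlier suffix, or of a smaller suffix in the case of the lex-parse.
The corresponding occurrence within that suffix is earlier, respectively lexicographically smaller.
\end{proof}

Let $d_\ell(X)$ count the distinct substrings of $X$ of length $\ell$, and let $\delta(X)=\max_\ell d_\ell(X)/\ell$.
We use the following published bound: for every nonempty $X$ of length at most $n$, where $n\geq 2$,
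\begin{equation}\label{eq:known}
z(X),\,v(X)\in O(\delta(X)\log n).
\end{equation}
Both measures are at most a constant times the size of the smallest run-length grammar~\cite{NOP21}, which is $O(\delta(X)\log n)$~\cite{KNP23}.

\begin{lemma}\label{lem:general}
Each of $\DPre_z(n)$, $\Rot_z(n)$, $\Rev_z(n)$, $\Ratio_{z,\zrel}(n)$, $\Ratio_{z,c}(n)$, and $\Ratio_{v,z}(n)$ is $O(\log n)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:known}, it suffices in each case to bound $\delta$ of the string in the numerator by a constant times the denominator.
Lemma~\ref{lem:first} gives $d_\ell\leq\ell z$, so $\delta\leq z$.
The definition of $\delta$ gives $\delta(Y)\leq\delta(XY)$, $\delta(YX)\leq\delta(XY)+1$, and $\delta(X^R)=\delta(X)$.
For relative LZ, $\delta(X)\leq\delta(YX)\leq z(YX)\leq z(Y)+z(X\mid Y)$.
For a collage system, assign each substring of length $\ell$ to the first rule whose string contains it.
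The substring is then the character of that rule, or it has an occurrence across the join of a concatenation or the first join of a power.
Each rule receives at most $\ell$ substrings, so $\delta\leq c$.
\end{proof}

\section{Construction and Proof Overview}

\subsection{String Construction}

Fix $n\geq 64$, and let $m=2^k$ be the largest power of two with $4m^2\leq n$.
Thus $m\geq 4$, $\sqrt n<4m$, and $k\in\Theta(\log n)$.
Let $\pi\colon\Z_m\to\Z_m$ reverse the $k$ binary digits of its argument.
For $t\in\Z_m$, define the \emph{block} $B_t$ of length $m$ by
\[
B_t[i]=\begin{cases}\ta_i&\text{if }\pi(i)<t,\\ \tb_i&\text{if }\pi(i)\geq t.\end{cases}
\]
For $p\in\Z_m$, let $P_p$ be the prefix of $B_{\pi(p)}$ of length $p$.
Our two strings are
\[
S=B_0\,\delim_0\,B_1\,\delim_1\cdots B_{m-1}\,\delim_{m-1}\,\mathtt{\#}^{g},
\qquad
T=P_0\,\delim'_0\,P_1\,\delim'_1\cdots P_{m-1}\,\delim'_{m-1},
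\]
where $g=n-\frac32m(m+1)>0$, so that $|ST|=n$.
All the symbols named here are distinct.
We order the alphabet so that the delimiters $\delim'_p$ are smaller than all $\ta_i$ and $\tb_i$.
We call the strings $B_t$ and $P_p$ \emph{rows}, and the positions within a row \emph{columns}.
Figure~\ref{fig:example} shows an example.

\begin{figure}[t]
\centering
\begin{tabular}{cl@{\qquad\qquad}ccl}
$t$ & $B_t$ & $p$ & $\pi(p)$ & $P_p$\\
\hline
0 & \texttt{bbbbbbbb} & \texttt{000} & 0 & (empty)\\
1 & \texttt{abbbbbbb} & \texttt{001} & 4 & \texttt{[a]}\\
2 & \texttt{abbbabbb} & \texttt{010} & 2 & \texttt{[ab]}\\
3 & \texttt{abababbb} & \texttt{011} & 6 & \texttt{[aa][a]}\\
4 & \texttt{abababab} & \texttt{100} & 1 & \texttt{[abbb]}\\
5 & \texttt{aaababab} & \texttt{101} & 5 & \texttt{[aaab][a]}\\
6 & \texttt{aaabaaab} & \texttt{110} & 3 & \texttt{[abab][ab]}\\
7 & \texttt{aaaaaaab} & \texttt{111} & 7 & \texttt{[aaaa][aa][a]}
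\end{tabular}
\caption{The rows of $S$ (left) and $T$ (right) for $m=8$, without the column subscripts on the letters.
Brackets mark the twelve witnesses.
No witness appears in the same columns of a higher row of $T$.}
\label{fig:example}
\end{figure}

\subsection{Overview of the Lower-Bound Proofs}

Consecutive blocks differ in one column, and every row of $T$ occurs in $S$.
This makes all the denominators in Table~\ref{tab:bounds} linear in $m$.
The first six numerators are at least $mk/2$, because $T$ contains that many disjoint first occurrences.
The last numerator is bounded by looking only at the blocks of $S$.

\subsection{Basic Properties and Common Lemmas}

A \emph{dyadic interval} is a subset of $\Z_m$ of the form $[w2^j,(w+1)2^j-1]$.

\begin{property}\label{pro:basic}
The construction has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Every occurrence in $ST$ of a nonempty substring of a row lies within a row, in the same columns.
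\item For $s<t$, the blocks $B_s$ and $B_t$ differ in column $i$ exactly when $s\leq\pi(i)<t$.
\item The map $\pi$ sends a dyadic interval of length $2^j$ onto a residue class of $\Z_m$ modulo $m/2^j$.
\end{enumerate}
\end{property}
Part (a) holds because a letter determines its column, and (b) is the definition of the blocks.
For (c), fixing the top $k-j$ bits of $i$ is the same as fixing the bottom $k-j$ bits of $\pi(i)$.
We use nothing else about the permutation $\pi$.

\begin{lemma}\label{lem:small}
Each of $z(ST)$, $z(S^RT^R)$, and $\zrel(TS)$ is at most $7m$, and $c(TS)\in O(m)$.
\end{lemma}
\begin{proof}
Encode $B_0\delim_0$ by $m+1$ literals.
Each later block differs from its predecessor in one column, so it takes at most four phrases including its delimiter.
The padding takes at most two phrases.
Hence $z(S)\leq 5m-1$.
Since $T$ consists of $m$ substrings of $S$ and $m$ delimiters, $z(ST)\leq z(S)+2m$ and $\zrel(TS)\leq z(S)+2m+1$.
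The same count applies to $S^RT^R$.

A collage system builds $B_0$ with $O(m)$ rules.
It builds each later block, each $P_p$, and the padding with $O(1)$ rules each, and joins these pieces and the delimiters with $O(m)$ more.
\end{proof}

Let $p\in\Z_m$, and suppose that the bit of value $2^j$ in $p$ is $1$.
Let $u$ be obtained from $p$ by clearing this bit and all lower bits, and put
\[
L=[u,u+2^j-1],\qquad L'=[u+2^j,u+2^{j+1}-1].
\]
These are adjacent dyadic intervals, and $p\in L'$.
The occurrence formed by the columns $L$ of the row $P_p$ is called a \emph{witness}.
For fixed $p$, the intervals $L$ partition $[0,p-1]$ according to the binary expansion of $p$.
Each of the $k$ bits is $1$ in half of the numbers $p$, so \emph{$T$ contains $mk/2$ pairwise disjoint witnesses}.

\begin{lemma}[Witness lemma]\label{lem:witness}
With the notation above, every other occurrence of the witness in $ST$ lies in the columns $L$ of a row that is longer than $P_p$ and agrees with $P_p$ in the columns $[u,p-1]$.
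\end{lemma}
\begin{proof}
By Property~\ref{pro:basic}(a), the occurrence lies in the columns $L$ of another row.
That row is a block $B_t$, or a prefix $P_q$ of $B_t$ with $t=\pi(q)$ and $q\neq p$.
In both cases $B_t$ and $B_{\pi(p)}$ agree on $L$.
We claim that
\begin{equation}\label{eq:claim}
\text{no } i\in L'\setminus\{p\} \text{ has } \pi(i) \text{ in the closed interval between } t \text{ and } \pi(p).
\end{equation}
Indeed, $\pi(L)$ and $\pi(L')$ are different residue classes with the same modulus, so an element of $\pi(L)$ lies strictly between $\pi(i)$ and $\pi(p)$.
If~\eqref{eq:claim} failed for $i$, this element would lie strictly between $t$ and $\pi(p)$.
The two blocks would then differ on $L$ by Property~\ref{pro:basic}(b).

By~\eqref{eq:claim} and Property~\ref{pro:basic}(b), the two blocks also agree on $L'\setminus\{p\}$, and hence on $[u,p-1]$.
If the row is $B_t$, its length is $m>p$.
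If it is $P_q$, then $q\geq\min L'$ because the row covers $L$, and $q\notin L'$ by~\eqref{eq:claim}.
Hence $q>p$.
\end{proof}

\section{Sensitivity of the LZ Factorization}

\begin{theorem}[Sensitivities, Relative LZ, and Collage Systems]\label{thm:sensitivity}
Each of $\DPre_z(n)$, $\Rot_z(n)$, $\Rev_z(n)$, $\Ratio_{z,\zrel}(n)$, and $\Ratio_{z,c}(n)$ is $\Theta(\log n)$.
\end{theorem}
\begin{proof}
The rows of $T$ appear in order of length, so Lemma~\ref{lem:witness} shows that every witness is a leftmost occurrence in $T$.
By Lemma~\ref{lem:first},
\[
z(TS)\geq z(T)\geq mk/2 .
\]
Now $T$ is a suffix of $ST$, and $TS$ is both a rotation of $ST$ and the reversal of $S^RT^R$.
Dividing by the bounds of Lemma~\ref{lem:small}, as in the first five lines of Table~\ref{tab:bounds}, gives $\Omega(k)=\Omega(\log n)$ in each case.
Lemma~\ref{lem:general} supplies the upper bounds.
\end{proof}

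\section{Separating the Lex-Parse from the LZ Factorization}

\begin{theorem}[Lex-Parse versus LZ]\label{thm:lex}
$\Ratio_{v,z}(n)\in\Theta(\log n)$.
\end{theorem}
\begin{proof}
The suffix of $ST$ that starts at a witness begins with $P_p[u..p-1]\,\delim'_p$.
By Lemma~\ref{lem:witness}, the suffix at any other occurrence of the witness begins with $P_p[u..p-1]$ followed by $\ta_p$ or $\tb_p$.
Thus every witness is lexicographically first in $ST$, and Lemma~\ref{lem:first} gives $v(ST)\geq mk/2$.
Since $z(ST)\leq 7m$, the ratio is at least $k/14$.
Lemma~\ref{lem:general} supplies the upper bound.
\end{proof}

\section{Separating Height-Bounded Encodings from the LZ Factorization}

We first state the upper bound, which is proved in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:height_upper}
Let $X$ be a string of length $n\geq 1$, let $z=z(X)$, and let $\lambda=\max\{1,\lg(n/z)\}$.
For every integer $h\geq\lambda$,
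\[
\hat z_h(X)\in O\left(z\left(1+\frac{\lambda}{\lg(1+h/\lambda)}\right)\right).
\]
\end{theorem}

\subsection{Increasing Trees of Bounded Height}

Recall that $Q(r,H)$ is the least integer $q\geq 0$ with $\binom{H+q}{H}\geq r$.
It is at least $1$ when $r\geq 2$.

\begin{lemma}\label{lem:tree}
Consider a tree of height at most $H$ on $\{-1\}\cup\Z_m$, with root $-1$, in which each $y\in\Z_m$ has a parent $f(y)<y$.
Then $\sum_{y\in\Z_m}(y-f(y))\geq\frac m2\,Q(m/2,H)$.
\end{lemma}
\begin{proof}
For $t\in\Z_m$, let $M_t$ be the multiset of the depths of the vertices $y$ with $f(y)<t\leq y$.
The sum in the statement equals $\sum_t|M_t|$.
To pass from $M_t$ to $M_{t+1}$, we delete one copy of the depth $d$ of $t$ and insert one copy of $d+1$ for each child of $t$.
The vector of multiplicities of $1,2,\dots,H$ therefore decreases lexicographically, so the $m$ multisets are distinct.

Let $q=Q(m/2,H)$.
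There are only $\binom{H+q-1}{H}<m/2$ multisets over $[1,H]$ with fewer than $q$ elements.
Hence at least $m/2$ of the $M_t$ have at least $q$ elements.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:height_lower}
For every $h\geq 1$, $\hat z_h(ST)\geq\frac m8\,Q(m/2,h+1)$.
\end{theorem}
\begin{proof}
Let $\calE$ be an encoding of $ST$ of height at most $h$.
No copy phrase contains a delimiter.
So a copy phrase that meets a block $B_t$ of $S$ consists of $\ell$ consecutive columns of $B_t$, copied from the same columns of a block $B_s$ with $s<t$.
These columns include a dyadic interval of length $2^j>\ell/4$: take the largest $j$ with $2^{j+1}-1\leq\ell$.
By Property~\ref{pro:basic}(b) and~(c), the interval $[s,t-1]$ avoids a residue class modulo $m/2^j$.
Therefore $t-s<m/2^j$, and
\begin{equation}\label{eq:area}
\ell\,(t-s)<4m .
\end{equation}

For each column $i$, define a tree by $f_i(t)=s$ if $B_t[i]$ is copied from $B_s[i]$, and $f_i(t)=-1$ if $B_t[i]$ is a literal.
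Its height is at most $h+1$.
In the sum $\sum_{i,t}(t-f_i(t))$, a literal phrase contributes at most $m$, and a copy phrase contributes less than $4m$ by~\eqref{eq:area}.
Applying Lemma~\ref{lem:tree} to the $m$ trees gives $4m|\calE|\geq m\cdot\frac m2\,Q(m/2,h+1)$.
\end{proof}

\subsection{The Upper Bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:height_upper}]
Let $K=\lceil\lambda\rceil$, so that $K\leq h$, $K\leq 2\lambda$, and $n/2^K\leq z$.
Let $\beta\geq 2$ be an integer to be chosen later, and let $J=\lceil K/\lg\beta\rceil\leq K$.

\emph{Zones.}
Call a position an \emph{anchor} if it starts an LZ phrase or is a multiple of $2^K$.
There are at most $2z$ anchors.
The \emph{level} of a position is the least $j\geq 0$ such that some anchor is at distance less than $\beta^j$.
All levels are at most $J$.
Cut $X$ at both ends of the interval $\{x\in\Z_n:|x-\gamma|<\beta^j\}$, for every anchor $\gamma$ and every $j\in[0,J]$.
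This produces $O(zJ)$ \emph{zones}, and the level is constant on each.
A zone of level $0$ is a single anchor.
A zone of level $j\geq 1$ lies on one side of some anchor, at distances in $[\beta^{j-1},\beta^j-1]$.
We can therefore divide it into at most $\beta-1$ \emph{cells} of length at most $\beta^{j-1}$.

\emph{The encoding.}
Make each anchor a literal phrase.
In every other zone, choose one cell uniformly and independently at random.
The chosen cell and the nonempty parts of the zone on its two sides become at most three copy phrases, each with its leftmost occurrence as source.
This is legal by Lemma~\ref{lem:first}, since these phrases contain no anchor.
The resulting encoding $\calE$ has $O(zJ)$ phrases.

By the same lemma, each source occurrence contains an anchor.
A transition from a phrase of length $\ell$ thus ends at distance less than $\ell$ from an anchor.
Consequently, \emph{no transition increases the level, and a transition from a chosen cell decreases it}.

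If $h<48K$, take $\beta=2$.
Every zone of positive level is then a single cell, so the height is at most $J=K\leq h$.
The size $O(zK)$ is as claimed, because $h/\lambda<96$.

Otherwise, take $\beta=\lfloor h/(24K)\rfloor$.
Then $1+h/\lambda<1+48(\beta+1)\leq\beta^8$, so $J\leq 1+16\lambda/\lg(1+h/\lambda)$ and the size is again as claimed.
It remains to bound the height in this case.

\emph{Few positions are deep.}
Follow the transitions from a fixed position $x$.
Each transition leads to an earlier phrase, so the path visits at most three positions in a zone and never returns to a zone it has left.
Let $x_0=x,x_1,x_2,\dots$ be its first positions in successive zones.
Put $Y_t=2^{\mathrm{level}(x_t)}$ if $x_t$ exists, and $Y_t=0$ otherwise.

Given $x_0,\dots,x_t$, the choice in the zone of $x_t$ is still uniform, because these positions depend only on the choices in the zones already left.
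So either $x_t$ is an anchor and the path ends, or $x_t$ lies in the chosen cell with probability at least $1/\beta$.
We always have $Y_{t+1}\leq Y_t$, and $Y_{t+1}\leq Y_t/2$ when $x_t$ is in the chosen cell.
Hence $\mathbb E[Y_{t+1}]\leq(1-\frac1{2\beta})\,\mathbb E[Y_t]$.
For $t=4\beta K$, this gives
\[
\Pr[x_t\text{ exists}]\leq\mathbb E[Y_t]\leq 2^Ke^{-2K}<2^{-K}.
\]
If this $x_t$ does not exist, the depth of $x$ is less than $3t=12\beta K\leq h/2$.
Call a position \emph{deep} if its depth exceeds $h/2$.
The expected number of deep positions is less than $n/2^K\leq z$, so we can fix choices that leave at most $z$ of them.

\emph{Removing the deep positions.}
Turn each deep position into a literal.
The rest of the copy phrases falls into at most $|\calE|+z$ intervals.
Consider one such interval, starting at $a$, within an old phrase with start $b$ and source $s$, and let $d=b-s$.
On its first $d$ positions (or all of them, if there are fewer), the old transition wraps around at most once.
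These positions therefore form at most two copy phrases with sources inside $[s,b-1]$ and with unchanged transitions.
Any remaining positions form one copy phrase with start $a+d$ and source $a$, which is valid because the old phrase has period $d$.
Its transition takes each position to one of the first $d$ positions with the same old transition.

Each old transition from a position that is not deep is thus simulated by at most two new ones, and it leads to a position that is not deep.
The new encoding has height at most $h$ and at most $3|\calE|+4z$ phrases.
\end{proof}

If only the ratio below is wanted, one can run the proof with $\lambda=\lg n$.
The expected number of deep positions is then less than $1$, and the last step can be omitted.

\subsection{The Worst-Case Ratio}

\begin{theorem}[Height-Bounded Encodings versus LZ]\label{thm:height}
For all $n\geq 64$ and $h\geq 1$, with $r=\lfloor\sqrt n\rfloor$,
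\[
\Ratio_{\hat z_h,z}(n)\in\Omega(Q(r,h+1)).
\]
This bound is $\Omega\bigl((h+1)\,n^{1/(2(h+1))}\bigr)$ when $h+1\leq\ln r$, and it is $\Omega\bigl(1+\frac{\lg n}{\lg(1+h/\lg n)}\bigr)$ for every $h$.
In particular:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the ratio is $\Omega(\log n)$ if $h\in O(\log n)$;
\item it is $\Omega(\log n/\log\log n)$ if $h\in O(\polylog n)$;
\item it is $\Omega(n^{1/(2(h_0+1))})$ if $h$ is at most a constant $h_0$;
\item it can be $O(1)$ only if $h\in n^{\Omega(1)}$.
\end{enumerate}
For $h\geq\lg n$,
\[
\Ratio_{\hat z_h,z}(n)\in\Theta\left(1+\frac{\lg n}{\lg(1+h/\lg n)}\right).
\]
\end{theorem}
\begin{proof}
Let $H=h+1$ and $q_0=Q(m/2,H)\geq 1$.
By Theorem~\ref{thm:height_lower} and Lemma~\ref{lem:small}, the ratio is at least $q_0/56$.
In the product $\binom{H+q_0}{H}=\prod_{i=1}^H\frac{q_0+i}{i}$, replacing $q_0$ by $8q_0+7$ multiplies the first factor by $8$ and decreases no other factor.
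Since $8\cdot m/2>r$, we get $Q(r,H)\leq 8q_0+7\leq 15q_0$.
This proves the first assertion.

Now let $q=Q(r,H)\geq 1$ and $\rho=\ln r\in\Theta(\log n)$.
If $H\leq\rho$, then $e^H\leq r\leq 2^{H+q}$ gives $q\geq H/3$.
Hence
\[
r\leq\binom{H+q}{H}\leq\left(\frac{e(H+q)}{H}\right)^H\leq\left(\frac{4eq}{H}\right)^H,
\]
and $q\geq Hr^{1/H}/(4e)\in\Omega(Hn^{1/(2H)})$.
For arbitrary $H$ and $x>0$, the binomial theorem gives
\[
r\leq\binom{H+q}{q}\leq\frac{(1+x)^{H+q}}{x^q}\leq e^{xH}(1+1/x)^q .
\]
Taking $x=\rho/(2H)$ yields $q\geq\rho/(2\ln(1+2H/\rho))$.
Since $q\geq 1$ and $\ln(1+Cy)\leq C\ln(1+y)$ for $C\geq 1$ and $y\geq 0$, the second explicit bound follows.

Statements (i), (ii), and (iv) are read off from the second explicit bound.
Statement (iii) follows from the first, because $\hat z_h\geq\hat z_{h_0}$.
Finally, for $h\geq\lg n$, Theorem~\ref{thm:height_upper} gives the matching upper bound, since $\lambda\leq\lg n$ and $\lambda/\lg(1+h/\lambda)$ increases with $\lambda$.
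\end{proof}

\section*{AI Usage Disclosure}

The arguments and the text of this paper were produced by an AI system.
They have not been refereed or checked by a proof assistant.

\end{document}
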